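# Algebraic stacks need not embed locally into smooth stacks: An example using $\mathbb G_m$-gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an algebraic stack of finite type need not embed into a smooth stack, even étale locally. Over an algebraically closed field of any characteristic, we construct a normal irreducible stack with affine diagonal and a dense open subscheme, together with a point that has no embeddable étale neighbourhood. The obstruction is the character of the stabilizer on the cotangent complex of a hypothetical ambient stack. In the appendix we give an example with hypersurface singularities, under additional assumptions on the ambient stack.

## 1. Introduction

Let $k$ be an algebraically closed field. Call an algebraic stack $\mathcal Z$ of finite type over $k$ *locally embeddable* at a point $z$ if some étale neighbourhood of $z$ admits an immersion into a smooth algebraic stack. Schemes and Deligne–Mumford stacks are locally embeddable, and one may ask whether the same holds for every stack with affine diagonal.

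Two large classes are known.

- A stack with affine stabilizers and the resolution property is the quotient of a quasi-affine scheme by $\mathrm{GL}_n$, by Totaro [Tot] and Gross [Grs].
- In a stack with affine stabilizers, a point with linearly reductive stabilizer $G$ has an étale neighbourhood $[\operatorname{Spec}A/G]$, by Alper–Hall–Rydh [AHR].

In both cases one embeds the scheme equivariantly into a representation. In the other direction, Edidin–Hassett–Kresch–Vistoli [EHKV] observed that a $\mathbb G_m$-gerbe of infinite order over a scheme is not a quotient stack. Such a gerbe is étale locally trivial, however, and hence locally embeddable. To our knowledge the question has been open for non-reductive stabilizers. We answer it negatively.

**Theorem A** (see Theorem 3.6). *There is a normal irreducible algebraic stack $\mathcal Z$ of finite type over $k$, with affine diagonal and a dense open subscheme, and a point $z\in\mathcal Z(k)$, such that no étale neighbourhood of $z$ admits a monomorphism to a smooth algebraic stack.*

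The example is built from the hypersurface
$$X=\{\,ab-c(c-x)=x^3y\,\}\subset\mathbb A^5,$$
on which $U=\mathbb G_a^3$ acts by translating $(a,b,c)$ by multiples of $x^3$. Along the $y$-axis, $X$ is étale locally the product of a line and the cone over $\mathbb P^1\times\mathbb P^1$. The local divisor class given by one ruling defines a $\mathbb G_m$-gerbe $\mathcal G\to[X/U]$. The stack $\mathcal Z$ is a cone over $\mathcal G$, and its singularities are those of the variety of $2\times3$ matrices of rank at most one.

### The proof

Suppose that $\mathcal Z$ embeds into a smooth stack $\mathcal X$. The cotangent complex of $\mathcal X$ restricts to a perfect complex on $\mathcal G$. The central $\mathbb G_m$ acts trivially on the Lie algebra of the stabilizer and non-trivially on the tangent space, so the character of this complex is not constant. Taking the determinant of a direct summand gives a line bundle of non-zero weight on an étale neighbourhood in $\mathcal G$.

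Such a line bundle would realize a non-zero multiple of the ruling by a $U$-invariant divisor. But $U$ is transitive on the general fibre of $x\colon X\to\mathbb A^1$, so invariant divisors are supported on fibres. All fibres are normal, so these divisors are Cartier. This remains true on every étale neighbourhood, and gives a contradiction.

The use of local class groups to produce gerbes of infinite order goes back to an example of Mumford [Gro, Remarque 1.11]. The determinant argument is the standard one, as in [EHKV]. The hypersurface $X$ is an affine modification of $\mathbb A^4$ in the sense of Kaliman–Zaidenberg [KZ]. What we add is the unipotent action, which keeps the gerbe of infinite order under étale localization, and the application to embeddings.

### An example with hypersurface singularities

The stack $\mathcal Z$ is not a local complete intersection, but $\mathcal G$ is. In the appendix we treat $\mathcal G$ itself, using a different source of perfect complexes.

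**Theorem B** (see Theorem A.2). *The stack $\mathcal G$ is normal and has affine diagonal and hypersurface singularities. No étale neighbourhood of $z$ in $\mathcal G$ admits a representable morphism to a smooth algebraic stack with separated diagonal and affine stabilizers.*

In particular $\mathcal G$ is not, étale locally, the zero locus of a section of a vector bundle on such a stack. We do not know whether the assumptions on the target in Theorem B can be dropped. Theorem A does not need them.

### Notation and conventions

Algebraic stacks over $k$ are quasi-separated and locally of finite type. An *étale neighbourhood* of $z\in\mathcal Z(k)$ is an étale morphism $(\mathcal Z',z')\to(\mathcal Z,z)$. It need not be separated or representable.

We write $G_z$ for the stabilizer of $z$. The tangent space $T_z\mathcal Z$ is the space of isomorphism classes of first-order deformations of $z$. An étale morphism induces isomorphisms on tangent spaces and on Lie algebras of stabilizers. A monomorphism is injective on tangent spaces and an isomorphism on stabilizers.

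For a perfect complex $P$ we write $P_z$ for its derived fibre, a complex of $G_z$-representations. We use two standard facts.

1. A perfect complex has a determinant line bundle, compatible with pullback [KM].
2. The cotangent complex $\mathbb L_{\mathcal X}$ of a smooth stack is perfect. Its fibre at $p\in\mathcal X(k)$ has cohomology $(T_p\mathcal X)^\vee$ in degree $0$, $(\operatorname{Lie}G_p)^\vee$ in degree $1$, and none elsewhere. See [LMB, Ch. 17], [Ols, §8] and [TV].

## 2. Characters of perfect complexes on gerbes

In this section we isolate a property of a gerbe that obstructs embeddings. Let $\mathcal G\to\mathcal B$ be a gerbe banded by $\mathbb G_m$ over an algebraic stack, and let $z\in\mathcal G(k)$. Thus $\mathbb G_m$ is a central subgroup of the inertia of $\mathcal G$. The property is the following.

> $(\ast)$ For every étale neighbourhood $(\mathcal G',z')$ of $(\mathcal G,z)$ and every line bundle $E$ on $\mathcal G'$, the group $G_{z'}$ acts on $E_{z'}$ through a character of finite order.

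Let $(\mathcal G',z')$ be an étale neighbourhood. The homomorphism $G_{z'}\to G_z$ is étale, so the identity component of the preimage of $\mathbb G_m$ is a one-dimensional torus. Write it as
$$\lambda\colon\mathbb G_m\hookrightarrow G_{z'},$$
normalized so that $\lambda(t)$ maps to $t^d\in\mathbb G_m\subset G_z$ for some $d\geq1$.

For a perfect complex $P$ on $\mathcal G'$, let $\chi_w(P)\in\mathbb Z$ be the Euler characteristic of the part of $P_{z'}$ on which $\lambda$ acts with weight $w$. The *character* of $P$ is $\sum_w\chi_w(P)t^w$.

We first spread out roots of unity in $\lambda$ to central automorphisms.

**Lemma 2.1.** *Let $\ell$ be a prime invertible in $k$, and let $\zeta\in k$ be a primitive $\ell$-th root of unity. There is a representable étale morphism $(\mathcal G'',z'')\to(\mathcal G',z')$ such that $G_{z''}$ contains the image of $\lambda$, together with an automorphism $g$ of the identity functor of $\mathcal G''$ satisfying $g^\ell=1$ and $g_{z''}=\lambda(\zeta)$.*

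*Proof.* Let $\mathcal H$ be the stack of pairs $(p,g)$, where $p$ is an object of $\mathcal G'$ and $g$ is an automorphism of $p$ mapping to $\zeta^d\in\mathbb G_m$. The map of inertia stacks
$$I_{\mathcal G'}\longrightarrow I_{\mathcal G}\times_{\mathcal G}\mathcal G'$$
is a base change of the diagonal of $\mathcal G'\to\mathcal G$, so it is representable and étale. Hence so is its base change $\mathcal H\to\mathcal G'$.

For such a pair, $g^\ell$ lies in the relative inertia of $\mathcal G'\to\mathcal G$. This is étale over $\mathcal G'$, so its unit section is open. The condition $g^\ell=1$ therefore defines an open substack $\mathcal G''\subset\mathcal H$, on which $g$ is an automorphism of the identity functor.

Put $z''=(z',\lambda(\zeta))$. Its stabilizer is the centralizer of $\lambda(\zeta)$ in $G_{z'}$, which contains the image of $\lambda$. ∎

**Proposition 2.2.** *Assume $(\ast)$. Then every perfect complex $P$ on an étale neighbourhood $(\mathcal G',z')$ has constant character, that is, $\chi_w(P)=0$ for all $w\neq0$.*

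*Proof.* Let $w\ne0$ be a weight occurring in the cohomology of $P_{z'}$. Choose a prime $\ell$, invertible in $k$, such that the finitely many weights occurring there are distinct modulo $\ell$. Let $(\mathcal G'',z'',g)$ be as in Lemma 2.1.

The automorphism $g$ acts on the pullback of $P$ to $\mathcal G''$. The idempotent
$$\frac1\ell\sum_{j=0}^{\ell-1}\zeta^{-wj}g^j$$
splits off a direct summand $P'$, which is again perfect. Since $g_{z''}=\lambda(\zeta)$, the cohomology of $P'_{z''}$ is exactly the weight $w$ part of the cohomology of $P_{z'}$.

Thus $\lambda$ acts on $(\det P')_{z''}$ with weight $w\cdot\chi_w(P)$. This weight is zero by $(\ast)$, so $\chi_w(P)=0$. ∎

**Corollary 2.3.** *Assume $(\ast)$. Let $\mathcal Z$ be an algebraic stack containing $\mathcal G$ as a closed substack, and suppose that $\mathbb G_m\subset G_z$ acts non-trivially on $T_z\mathcal Z$. Then no étale neighbourhood of $z$ in $\mathcal Z$ admits a monomorphism to a smooth algebraic stack.*

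*Proof.* Suppose that $(\mathcal Z',z')$ is an étale neighbourhood and that $f\colon\mathcal Z'\to\mathcal X$ is such a monomorphism. Put $\mathcal G'=\mathcal Z'\times_{\mathcal Z}\mathcal G$ and $p=f(z')$. Let $P$ be the pullback of $\mathbb L_{\mathcal X}$ to $\mathcal G'$.

There are $\lambda$-equivariant maps
$$\operatorname{Lie}G_z\cong\operatorname{Lie}G_{z'}\cong\operatorname{Lie}G_p,\qquad T_z\mathcal Z\cong T_{z'}\mathcal Z'\hookrightarrow T_p\mathcal X.$$
As $\mathbb G_m$ is central in $G_z$, the torus $\lambda$ acts trivially on $H^1(P_{z'})=(\operatorname{Lie}G_p)^\vee$. By assumption, some weight $w\ne0$ occurs in $H^0(P_{z'})=(T_p\mathcal X)^\vee$. Hence $\chi_w(P)>0$, contradicting Proposition 2.2. ∎

## 3. The counterexample

By Corollary 2.3, it remains to construct

- a gerbe $\mathcal G\to\mathcal B$ and a point $z$ satisfying $(\ast)$, and
- a normal stack $\mathcal Z\supset\mathcal G$ with a tangent vector of non-zero weight at $z$.

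### The base

Let $X\subset\mathbb A^5$ be defined by $F=ab-c^2+cx-x^3y$. Let $(\alpha,\beta,\gamma)\in U=\mathbb G_a^3$ fix $x$ and act by
$$\begin{aligned}(a,b,c)&\longmapsto(a,b,c)+x^3(\alpha,\beta,\gamma),\\ y&\longmapsto y+\alpha b+\beta a+\gamma(x-2c)+x^3(\alpha\beta-\gamma^2).\end{aligned}$$
This action preserves $F$. Put $\mathcal B=[X/U]$.

Let $\Sigma\subset X$ be the line $a=b=c=x=0$, which $U$ fixes pointwise. Let $Q=\{ab=c_1c_2\}\subset\mathbb A^4$ be the cone over $\mathbb P^1\times\mathbb P^1$.

**Lemma 3.1.**

1. *The variety $X$ is normal and irreducible, with singular locus $\Sigma$.*
2. *The map $x\colon\mathcal B\to\mathbb A^1$ is flat with normal fibres, and it is an isomorphism over $\mathbb A^1\setminus\{0\}$.*
3. *Along $\Sigma$, the variety $X$ is étale locally isomorphic to $Q\times\mathbb A^1$.*
4. *The blow-up $\widetilde X$ of $X$ along $\Sigma$ is smooth. Its exceptional divisor is $\mathbb P^1\times\mathbb P^1\times\Sigma$, with conormal bundle $\mathcal O(1,1)$, and $U$ acts trivially on both.*

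*Proof.* (1) The polynomial $F$ is linear in $y$ with coprime coefficients, so it is irreducible. Its partial derivatives with respect to $a,b,y,x$ are $b$, $a$, $-x^3$ and $c-3x^2y$. Hence the singular locus is $\Sigma$. This has codimension three, so the hypersurface $X$ is normal.

(2) The function $x$ is non-constant on the integral scheme $X$, hence flat. Where $x\neq0$ we can solve for $y$, and $X$ is a trivial $U$-torsor over $\mathbb A^1\setminus\{0\}$. The fibre over $0$ is $\{ab=c^2\}\times\mathbb A^1$, which is normal in every characteristic.

(3) Adjoin a root $s$ of $s(1-s)=xy$. Near $s=0$ this gives an étale neighbourhood of $\Sigma$ in $\mathbb A^5$. Put
$$c_1=c-sx,\qquad c_2=c-(1-s)x.$$
Then $F=ab-c_1c_2$. Along $\Sigma$ we have $dc_1=dc$ and $dc_2=dc-dx$, so $(a,b,c_1,c_2,y)$ are étale coordinates.

(4) The initial form of $F$ for the ideal $I=(a,b,c,x)$ is $ab-c(c-x)$. This identifies the exceptional divisor and its conormal bundle. The exceptional divisor is a smooth Cartier divisor with smooth complement, so $\widetilde X$ is smooth. Finally, $U$ acts trivially on $\Sigma$ and on $I/I^2$. ∎

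### The gerbe

For a scheme or stack $T$ smooth over $\mathcal B$, let $\Sigma_T$ be the preimage of $[\Sigma/U]$, and put
$$T^\circ=T\setminus\Sigma_T,\qquad\widetilde T=T\times_{\mathcal B}[\widetilde X/U].$$
Then $T$ is normal, $\Sigma_T$ has codimension three, and $\widetilde T$ is smooth with exceptional divisor $D_T=\mathbb P^1\times\mathbb P^1\times\Sigma_T$.

Let $T$ be a scheme and $M$ a line bundle on $T^\circ$. Locally on $T$, the bundle $M$ extends to $\widetilde T$, uniquely up to twisting by a multiple of $D_T$. If an extension has bidegree $(d_1,d_2)$ on the fibres of $D_T\to\Sigma_T$, we put
$$\deg M=d_1-d_2.$$
This does not depend on the extension, because $\mathcal O(D_T)$ has bidegree $(-1,-1)$.

The degree is a locally constant function on $\Sigma_T$. It is additive in $M$ and compatible with pullback along morphisms over $\mathcal B$. In particular it is also defined when $T$ is a stack.

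**Lemma 3.2.** *A line bundle $M$ on $T^\circ$ extends to a line bundle on $T$ if and only if $\deg M=0$. Étale locally on any scheme $T$ smooth over $\mathcal B$, there is a line bundle of degree $1$ on $T^\circ$.*

*Proof.* A line bundle on $T$ pulls back to one of bidegree $(0,0)$, so its restriction to $T^\circ$ has degree zero.

Conversely, assume $\deg M=0$. Extensions are unique by normality, so the question is local on $T$. We may thus assume that $T$ is an affine scheme and that $M$ has an extension $\widetilde M$ to $\widetilde T$ which is trivial on $D_T$. Since $H^1(D_T,\mathcal O(j,j))=0$ for $j\geq1$, a trivializing section lifts compatibly to all infinitesimal neighbourhoods of $D_T$. By the theorem on formal functions, it lifts to a section of $\widetilde M$. As $\widetilde T\to T$ is proper, this section is nowhere zero over an open neighbourhood of $\Sigma_T$. So $M$ is trivial there and extends to $T$.

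For the last claim, consider the pullbacks of $\mathcal O(1,0)$ and $\mathcal O(0,1)$ along $Q\setminus\{0\}\to\mathbb P^1\times\mathbb P^1$. Under the identification of Lemma 3.1(3), one of them has degree $1$. This gives the required bundle étale locally on $X$, and $T\to\mathcal B$ lifts to $X$ étale locally. ∎

**Construction 3.3.** To a scheme $T$ smooth over $\mathcal B$, assign the groupoid of line bundles of degree $1$ on $T^\circ$. The degree condition is empty if $\Sigma_T=\emptyset$. This is a stack on the lisse-étale site of $\mathcal B$.

By Lemma 3.2, objects exist locally and any two are locally isomorphic. Their automorphism group is $\mathbb G_m(T^\circ)=\mathbb G_m(T)$. We have therefore defined a gerbe banded by $\mathbb G_m$.

Such gerbes are classified by $H^2(\mathcal B,\mathbb G_m)$ [Gir, IV.3.4]. This group is the same on the lisse-étale and big étale sites, since both compute it on the Čech nerve of $X\to\mathcal B$. Our gerbe is thus the restriction of a $\mathbb G_m$-gerbe
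$$\mathcal G\longrightarrow\mathcal B$$
on the big site. Smooth locally on $\mathcal B$ it is a product with $B\mathbb G_m$. Hence $\mathcal G$ is a normal algebraic stack of finite type, with affine diagonal and hypersurface singularities.

By construction, $\mathcal G^\circ$ carries a tautological line bundle $\mathcal M$ of degree $1$, on which the central $\mathbb G_m$ acts with weight $1$. It gives an isomorphism $\mathcal G^\circ\cong\mathcal B^\circ\times B\mathbb G_m$. We let $z\in\mathcal G(k)$ be the point over the origin of $X$.

**Proposition 3.4.** *The pair $(\mathcal G,z)$ satisfies $(\ast)$.*

*Proof.* Let $(\mathcal G',z')$ be an étale neighbourhood and $E$ a line bundle on $\mathcal G'$. After shrinking, $\mathcal G'$ is quasi-compact and connected. Being normal, it is then irreducible.

Put $K=k(x)$. By Lemma 3.1(2), the generic fibre $\mathcal G'_K$ of $x\colon\mathcal G'\to\mathbb A^1$ is étale over $B\mathbb G_{m,K}$. It is reduced and irreducible with discrete underlying space, so it is a gerbe over a field. Its geometric stabilizer is an extension of $\mathbb G_m$ by a finite group, say of order $e$.

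This finite group acts trivially on $E^{\otimes e}$. The stabilizer therefore acts on $E^{\otimes e}$ through $\mathbb G_m$, with some weight $m$. It follows that it acts trivially on the line bundle
$$N=E^{\otimes e}\otimes\mathcal M^{\otimes-m},$$
which is defined on $\mathcal G'^\circ$. So $N|_{\mathcal G'_K}$ descends to the spectrum of a field and is trivial.

A trivialization spreads out over the complement of finitely many fibres of $x$. Since $\mathcal G'^\circ$ is smooth, we obtain
$$N\cong\mathcal O(W)|_{\mathcal G'^\circ},$$
where $W$ is an integral combination of irreducible components of fibres of $x\colon\mathcal G'\to\mathbb A^1$.

By Lemma 3.1(2), these fibres are normal effective Cartier divisors. Their irreducible components are thus their connected components, and each of them is Cartier on all of $\mathcal G'$. Hence $N$ extends to a line bundle on $\mathcal G'$, and
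$$0=\deg N=e\deg E-m\deg\mathcal M=-m.$$

So $E^{\otimes e}\cong\mathcal O(W)$ on $\mathcal G'^\circ$, and by normality on $\mathcal G'$. On a Zariski neighbourhood of $z'$, the divisor $W$ is a multiple of $\operatorname{div}(x)$. Therefore $E^{\otimes e}$ is trivial on this neighbourhood, and $G_{z'}$ acts trivially on its fibre. ∎

### The cone

Let $j\colon\mathcal G^\circ\to\mathcal G$ be the inclusion, and put
$$\mathcal A=\bigoplus_{n\geq0}j_*\bigl(\mathcal M^{\otimes n}\bigr),\qquad\mathcal Z=\operatorname{Spec}_{\mathcal G}\mathcal A.$$
We have $\mathcal A_0=\mathcal O_{\mathcal G}$ by normality. The ideal $\mathcal A_{>0}$ therefore defines a closed immersion $\mathcal G\subset\mathcal Z$.

**Lemma 3.5.** *The stack $\mathcal Z$ is normal, irreducible and of finite type, has affine diagonal, and contains $\mathbb A^1\setminus\{0\}$ as a dense open substack. The central $\mathbb G_m\subset G_z$ acts non-trivially on $T_z\mathcal Z$.*

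*Proof.* Over $\mathcal B^\circ$, the stack $\mathcal Z$ is $\mathcal B^\circ\times[\mathbb A^1/\mathbb G_m]$. This is smooth and contains $\mathbb A^1\setminus\{0\}$ as a dense open substack.

Near the singular locus we work smooth locally. By Lemmas 3.1(3) and 3.2, we may replace $\mathcal G$ by $Q$ and $\mathcal M$ by the pullback of $\mathcal O(1,0)$, after possibly swapping the two factors. Write
$$Q\setminus\{0\}=\bigl((\mathbb A^2\setminus\{0\})\times(\mathbb A^2\setminus\{0\})\bigr)/\mathbb G_m,$$
with coordinates $u_1,u_2$ of weight $1$ and $v_1,v_2$ of weight $-1$. Then $\mathcal A_n$ consists of the polynomials of weight $n$. So $\mathcal A$ is the subalgebra of $k[u_1,u_2,v_1,v_2]$ generated by the entries of
$$\begin{pmatrix}u_1&u_1v_1&u_1v_2\\u_2&u_2v_1&u_2v_2\end{pmatrix}.$$
This is the coordinate ring of the normal irreducible variety of $2\times3$ matrices of rank at most one.

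Hence $\mathcal Z$ is normal and of finite type, and its part over $\mathcal B^\circ$ is dense. It has affine diagonal because it is affine over $\mathcal G$.

Finally, $z$ is the vertex of the fibre of $\mathcal Z\to\mathcal G$ and is fixed by $G_z$. So the tangent space of this fibre injects into $T_z\mathcal Z$. It is dual to $\mathcal A_1\otimes k(z)$, which is non-zero of weight $1$. ∎

We can now prove Theorem A.

**Theorem 3.6.** *The stack $\mathcal Z$ is normal, irreducible and of finite type over $k$, with affine diagonal and a dense open subscheme. No étale neighbourhood of $z$ in $\mathcal Z$ admits a monomorphism to a smooth algebraic stack.*

*Proof.* The first assertion is part of Lemma 3.5. The second follows from Corollary 2.3, whose hypotheses hold by Proposition 3.4 and Lemma 3.5. ∎

## Appendix A. Representable morphisms to smooth stacks

The central $\mathbb G_m$ acts trivially on $T_z\mathcal G$, so Corollary 2.3 says nothing about $\mathcal G$ itself. Here we replace the cotangent complex by a sheaf on a variant of the cyclotomic inertia stack of [AGV].

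Fix a prime $\ell$ invertible in $k$ and a primitive $\ell$-th root of unity $\zeta$. Let $\mathcal X$ be a smooth algebraic stack with separated diagonal and affine stabilizers. Let $\mathcal I\subset I_{\mathcal X}$ be the closed substack of pairs $(p,h)$ with $h^\ell=1$. It again has separated diagonal and affine stabilizers, and $h$ is an automorphism of its identity functor.

**Lemma A.1.** *Every point $(p,h)\in\mathcal I(k)$ with $h\neq1$ has an open neighbourhood carrying a perfect complex of positive rank on which $h$ acts by a scalar $\zeta^i\neq1$.*

*Proof.* We first check that $\mathcal I$ is smooth. Let $S_0\subset S$ be a square-zero extension of affine $k$-schemes, and let $(p_0,h_0)\in\mathcal I(S_0)$. As $\mathcal X$ is smooth, the isomorphism classes of lifts of $p_0$ to $S$ form a non-empty torsor under a $k$-vector space. The infinitesimal automorphisms of a lift also form a $k$-vector space $V$.

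The group $\mathbb Z/\ell$ acts affinely on this torsor through $h_0$, and has a fixed point by averaging. Then $h_0$ extends to an automorphism of the corresponding lift. The extensions of the powers of $h_0$ define a group extension of $\mathbb Z/\ell$ by $V$. It splits because $\ell$ is invertible in $k$. Hence $(p_0,h_0)$ lifts to $S$, and $\mathcal I$ is smooth.

The locus $h\neq1$ is open, since $\mathcal X$ has separated diagonal. Let $\mathcal W$ be a connected quasi-compact open neighbourhood of the given point in this locus. A stack of finite type with affine stabilizers is stratified by quotient stacks [Kre, Proposition 3.5.9]. So a dense open substack of $\mathcal W$ carries a vector bundle on which all stabilizers act faithfully. This bundle has a non-zero direct summand on which $h$ acts by some $\zeta^i\neq1$.

Extend this summand to a coherent sheaf on $\mathcal W$ [LMB, Corollaire 15.5], and take the $\zeta^i$-eigensheaf of the extension. It is perfect because $\mathcal W$ is smooth. Its rank as a perfect complex is constant on $\mathcal W$, and is positive because it is so generically. ∎

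**Theorem A.2.** *Let $(\mathcal G,z)$ be as in Construction 3.3. No étale neighbourhood of $z$ admits a representable morphism to a smooth algebraic stack with separated diagonal and affine stabilizers.*

*Proof.* Suppose that $f\colon\mathcal G'\to\mathcal X$ is such a morphism. By Lemma 2.1, we may assume that the identity functor of $\mathcal G'$ has an automorphism $g$ with $g^\ell=1$ and $g_{z'}=\lambda(\zeta)$. Then $(f,f(g))$ is a morphism $\mathcal G'\to\mathcal I$. Since $f$ is representable, $f(g_{z'})\neq1$.

After shrinking $\mathcal G'$, we can pull back the complex of Lemma A.1. We obtain a perfect complex $P$ of positive rank such that $\lambda(\zeta)$ acts on $P_{z'}$ by $\zeta^i\neq1$. The weight $0$ therefore does not occur in the cohomology of $P_{z'}$, and
$$\sum_{w\neq0}\chi_w(P)=\operatorname{rank}P>0.$$
This contradicts Propositions 2.2 and 3.4. ∎
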